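\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\FY}{\mathcal F^{Y}}
\newcommand{\Fa}{\mathcal F^{as}}
\newcommand{\Fb}{\mathcal F^{b}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Spin}{\operatorname{Spin}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Finite type invariants of arbitrary 3--manifolds]
{Finite type invariants of arbitrary 3--manifolds:\\
a sharp comparison over the integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garoufalidis, Goussarov and Polyak proved that algebraically split links, boundary links and Y--graphs define the same finite type invariants of integer homology spheres, provided that 2 is invertible. We compare these theories for all compact oriented 3--manifolds and all coefficient groups. The first two always have the same invariants, and the degrees satisfy $c\,d^b\le d^{as}\le 3d^b$, where $c$ is $3$, $2$, $3/2$ or $1$ according to the first homology. Both constants are optimal for every closed manifold. For a closed manifold, the third theory is equivalent to the other two if and only if the first homology can be generated by two elements.
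\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite type invariants}
A function is polynomial if its iterated differences of some order vanish. Its degree depends on the increments that one allows. For invariants of 3--manifolds the increments are surgeries, and three choices are in common use: surgery on algebraically split links (T~Ohtsuki \cite{Oh}), on boundary links (S~Garoufalidis \cite{Ga}), and on Y--graphs (M~Goussarov \cite{Gu} and K~Habiro \cite{Ha}). An invariant thus has three degrees $d^{as}$, $d^b$ and $d^Y$, and one would like to know how they are related.

\subsection{Earlier comparisons}
After work of Garoufalidis and J~Levine \cite{GL} over $\Q$, Garoufalidis, Goussarov and M~Polyak \cite{GGP} proved that
$$2d^{as}=6d^b=3d^Y$$
for invariants of integer homology spheres with values in a $\Z[1/2]$--module. C~Lescop \cite{L2} refined this comparison, over $\Q$, by explicit surgery formulae in rational homology spheres. E~Auclair and Lescop \cite{AL} gave an algebraic version of the underlying calculus of clovers.

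T~Cochran and P~Melvin \cite{CM} extended Ohtsuki's definition to all 3--manifolds. Its relation to the theory of Y--graphs was left undetermined in \cite{GGP}. The goals of this paper are:
\begin{itemize}
\item to compare the three theories with no hypothesis on the manifold or on the coefficients;
\item to find the best constants relating $d^{as}$ and $d^b$.
\end{itemize}

\subsection{The filtrations $\Fa_n$, $\Fb_n$ and $\FY_n$}
Manifolds are compact, connected, oriented and of dimension three. They are considered up to orientation preserving diffeomorphisms fixing the boundary. We use the terminology of \cite{GGP} for Y--graphs, Y--links and clovers. Fix a manifold $M$, put $H=H_1(M;\Z)$, and let $\cF=\cF(M)$ be the free abelian group on the manifolds obtained from $M$ by Y--surgeries. The letter $N$ denotes any such manifold.

Following \cite{CM}, a link in $N$ is \emph{admissible} if its components are null-homologous and $\pm1$--framed, and their pairwise linking numbers vanish. It is a \emph{boundary link} if, in addition, its components bound disjoint oriented surfaces. Surgery on an admissible link can be realized by Y--surgeries (see Lemma \ref{undo}). For a Y--link $G$ and a disjoint admissible link $L$, put
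$$[N,G,L]=\sum_{G'\subset G}\ \sum_{L'\subset L}(-1)^{|G'|+|L'|}N_{G'\cup L'}\in\cF ,$$
where $|\cdot|$ is the number of components. An empty link is omitted from the notation. For an admissible link $L\cup K$ with $K$ a knot, we have
\begin{align}
[N,G,L]-[N_K,G,L]&=[N,G,L\cup K],\label{diff}\\
[N_G,L]&=\sum_{G'\subset G}(-1)^{|G'|}[N,G',L].\label{expand}
\end{align}

Let $\Fa_n$, $\Fb_n$ and $\FY_n$ be generated by the brackets of $n$--component admissible links, boundary links and Y--links, respectively, in all manifolds $N$. These are decreasing filtrations of $\cF$. As in \cite[Section 1]{GGP}, $\FY_n$ is also generated by the brackets $[M,G]$ with $|G|\ge n$. An \emph{invariant} is a homomorphism from $\cF$ to an abelian group. Its degree $d^{as}$ is the supremum of those $n$ for which it does not vanish on $\Fa_n$, and similarly for $d^b$ and $d^Y$.

\subsection{The main results}
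Define
$$c=c(M)=\begin{cases}
3&\text{if }H=0,\\
2&\text{if $H\ne0$ is cyclic of odd order},\\
3/2&\text{if $H$ is cyclic of even or infinite order},\\
1&\text{if $H$ is not cyclic}.
\end{cases}$$

\begin{thm}\label{main}
For every manifold $M$ and every $n\ge1$ we have, over $\Z$,
$$\Fa_{3n-2}\subset\Fb_n\subset\Fa_{\lceil cn\rceil}.$$
Hence every invariant, with values in any abelian group, satisfies
$$c\,d^b\le d^{as}\le 3d^b.$$
\end{thm}

So the Cochran--Melvin theory and the boundary link theory always have the same finite type invariants. Both filtrations split over the $H_1$--bordism classes of \cite{CM}, so the inclusions hold in each class. The easy inclusion $\Fb_n\subset\FY_n$ (see Lemma \ref{special}) adds the inequality $d^b\le d^Y$.

\begin{thm}\label{sharp}
Let $M$ be closed. There is an integer $C$ such that, for all $n\ge1$:
\begin{enumerate}
\item[(a)] $\Fa_{3n}\not\subset\FY_{n+C}$, and hence $\Fa_{3n}\not\subset\Fb_{n+C}$;
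\item[(b)] $\Fb_n\not\subset\Fa_{\lceil cn\rceil+C}$, provided that $H$ is not cyclic of order $\equiv2\pmod 4$.
\end{enumerate}
If $H$ is cyclic of order $\equiv 2\pmod4$, then $\Fb_2\not\subset\Fa_4$. Consequently, there is no closed manifold for which a constant in $c\,d^b\le d^{as}\le3d^b$ or in $d^b\le d^Y$ can be improved.
\end{thm}

\begin{thm}\label{range}
If $H$ is generated by $r\le2$ elements, then
$$\FY_m\subset\Fa_{\lceil(3-r)m/2\rceil}$$
for all $m$, so the three theories have the same finite type invariants. If $M$ is closed and $H$ cannot be generated by two elements, then there is an invariant with $d^{as}=d^b=0$ and $d^Y=\infty$.
\end{thm}

When $H$ is cyclic of order $\equiv2\pmod4$, we show that the constant $3/2$ is attained in degree $d^b=2$, but we do not determine the best ratio in large degrees. We make no claim of optimality for manifolds with boundary, or for the constant in Theorem \ref{range}.

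Section \ref{s2} contains two lemmas on Y--links. The two inclusions of Theorem \ref{main} are proved in Sections \ref{s3} and \ref{s4}, and the negative statements in Section \ref{s5}.

\section{Y--links in the complement of an admissible link}\label{s2}

\subsection{The calculus of clovers}
A leaf bounding a disc whose interior misses the clover is \emph{trivial} if it is $0$--framed, and \emph{special} if it is $\pm1$--framed. The following facts from \cite{GGP} hold in any manifold.
\begin{enumerate}
\item[(C1)] A Y--surgery reglues a handlebody by a map acting trivially on the homology of its boundary. If a leaf is trivial, the surgery has no effect. Cutting an internal edge of a clover and inserting two Hopf-linked leaves preserves the surgery, and preserves the bracket up to sign (Lemma 2.2 and Theorem 2.4).
\item[(C2)] The following moves preserve the result of surgery in a handlebody containing the data (Theorem 3.1). The move $Y_2$ slides a leaf over another leaf of the same Y--graph. The move $Y_3$ slides an edge along a knot, and creates an additional Y--graph, one leaf of which is a small unknot. The move $Y_4$ cuts a leaf $l'\cup l''$ along an arc $a$. It replaces the Y--graph by two Y--graphs, with leaves $l'\cup a$ and $l''\cup a$ respectively, whose other leaves are parallel to the old ones.
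\item[(C3)] Modulo $\FY_{m+1}$, the bracket of a clover of degree $m$ is unchanged by slides and full twists of edges, and is additive under cutting a leaf. If there is a special leaf, twice the bracket is zero. If this leaf lies on a component of degree at least two, the bracket itself is zero (Corollaries 4.2, 4.3, 4.5 and Lemmas 4.8, 4.9).
\end{enumerate}

We often prove a relation in $\cF(V)$ for a submanifold $V\subset N$, glue it into $N$, and take an alternating sum over surgeries outside $V$. If these surgeries include an admissible link with $k$ components, this operation maps $\Fa_j(V)$ into $\Fa_{j+k}$. Indeed, a knot which is null-homologous in $V$ has zero linking numbers with that link.

\subsection{Counting null-homologous leaves}
The next lemma extends the counting argument of \cite[Theorem 5.5]{GGP}.

\begin{lem}\label{count}
If $m$ leaves of $G$ are null-homologous in $N\sm L$, then
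$$[N,G,L]\in\Fa_k,\qquad k=|L|+\lceil m/2\rceil.$$
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $\Lambda$ be the set of these $m$ leaves. Let $K$ be a $\pm1$--framed knot, disjoint from $G\cup L$ and null-homologous in $N\sm L$, which has non-zero linking number with at most two leaves of $\Lambda$. The other leaves of $\Lambda$ are null-homologous in $N\sm(L\cup K)$, so $[N,G,L\cup K]\in\Fa_k$ by induction. By \eqref{diff} we may replace $N$ by $N_K$. This preserves the hypothesis.

Fix $l\in\Lambda$. Using small unknots $K$ which encircle $l$ and at most one other leaf, we arrange that $l$ has framing $1$ and zero linking numbers with the other leaves of $\Lambda$. Now let $K$ be the push-off of $l$ along its framing, again with framing $1$. In $N_K\sm L$ the leaf $l$ is trivial, so $[N_K,G,L]=0$.
\end{proof}

For a component $v$ of $G$, let $\rho(v)$ be the least number of generators of the subgroup of $H_1(N\sm L)$ spanned by its leaves.

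\begin{cor}\label{rank}
$[N,G,L]\in\Fa_k$ for $k=|L|+\bigl\lceil\frac12\sum_v(3-\rho(v))\bigr\rceil$.
\end{cor}

\begin{proof}
The move $Y_2$ and its inverse realize the elementary operations on the homology classes of the three leaves of $v$. By the Smith normal form, we can thus make $3-\rho(v)$ of these classes zero.
\end{proof}

Taking $L=\emptyset$ gives the inclusion in Theorem \ref{range}, since subgroups of $H$ are generated by $r$ elements as well.

\subsection{The trivector of a Y--link}
Let $v$ be a Y--graph in a manifold $X$. An orientation of its framing surface orients the leaves $l_1,l_2,l_3$ and orders them cyclically. The element $\mu(v)=[l_1]\wedge[l_2]\wedge[l_3]$ of $\Lambda^3H_1(X)$ does not depend on this orientation. Put $\mu(G)=\sum_v\mu(v)$. For closed manifolds, the following lemma is a consequence of a theorem of Cochran, A~Gerges and K~Orr \cite{CGO}.

\begin{lem}\label{mu}
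If $\mu(G)=\mu(G')$, then $X_G-X_{G'}\in\Fa_1(X)$.
\end{lem}

\begin{proof}
Call two Y--links \emph{similar} if they are related by isotopies, crossing changes, full twists of the framing, moves $Y_3$ and $Y_4$, and insertions or deletions of components with $\rho(v)\le2$. Crossing changes and twists are surgeries on small $\pm1$--framed unknots. So, by Corollary \ref{rank}, the class of $X_G$ modulo $\Fa_1(X)$ depends only on the similarity class of $G$.

Similarity classes form a commutative monoid under union. The Y--graph created by $Y_3$ can be deleted, so edges can be slid freely. Hence the class of a Y--graph is a function of the free homotopy classes of its three oriented leaves. By $Y_4$ this function is additive on $\pi_1(X)$ in each argument. It vanishes if an argument is trivial or two arguments agree. Therefore the monoid is a group, and the class of $G$ is the image of $\mu(G)$ under a homomorphism defined on $\Lambda^3H_1(X)$.
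\end{proof}

\section{The inclusion $\Fa_{3n-2}\subset\Fb_n$}\label{s3}

\subsection{Plan of the proof}
As in \cite[Sections 5 and 6]{GGP}, we present an admissible link by a trivial link and a Y--link, look for boundary sublinks, and begin with a weak inclusion. This allows us to work in $\Fa_k/\Fa_{k+1}$. That group is generated by graphs with $k$ edges and valence at most three, and a matching in such a graph gives a boundary sublink. We show that the graphs without a matching of size at least $k/3$ represent zero.

From now on, $O$ denotes a $\pm1$--framed trivial link, whose components $O_i$ bound disjoint discs $D_i$.

\subsection{Undoing an admissible link}

\begin{lem}\label{undo}
For any admissible link $L$ in $N$ there is a Y--link $G$ in $N\sm O$ such that $(N,L)\cong(N_G,O)$.
\end{lem}

\begin{proof}
Choose a handlebody $V_0\subset N$ with $\pi_1(V_0)\to\pi_1(N)$ onto. Then $L$ is homotopic to a link whose components are null-homologous in $V_0$, and is obtained from that link by finger moves along disjoint arcs. Adding neighborhoods of the arcs to $V_0$, we get a handlebody $V$ in which $L$ is admissible.

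Join each component of $L$ to $\partial V$ by an arc, and remove a neighborhood of $L$ and of these arcs. The result $X$ is a homology handlebody, being the exterior of a connected graph in $S^3$. The kernel of $H_1(\partial X)\to H_1(X)$ is spanned by the meridians of $V$ and the longitudes of $L$. The same construction for $O\subset V$ gives a homology handlebody $X_0$ with the same boundary and the same kernel. By a theorem of N~Habegger \cite{Hb}, proved also in \cite[Section 4]{AL}, any two such homology handlebodies are related by surgery on a Y--link.
\end{proof}

Surgery on $O_i$ inserts a full twist in the strands of $G$ crossing $D_i$. So all the manifolds $N_{L'}$ are obtained from $N$ by Y--surgery.

\begin{lem}\label{gen}
The group $\Fa_k$ is generated by brackets $[N_G,O]$ with $|O|=k$, such that:
\begin{enumerate}
\item[(i)] each leaf of $G$ either misses $\bigcup D_i$, or is null-homologous in $N$ and meets $\bigcup D_i$ in one point;
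\item[(ii)] each $D_i$ meets $G$ in at most two points.
\end{enumerate}
\end{lem}

\begin{proof}
Start from Lemma \ref{undo}. If a leaf violates (i), choose an initial arc $l'$ of it which meets the discs once, and an arc $a$ which misses the discs and is homotopic to $l'$ in $N$. Apply $Y_4$. Each of the two new Y--graphs has fewer intersection points on leaves violating (i) than the old one. So finitely many steps give (i).

For (ii) we use the idea of Ohtsuki's braiding lemma; see \cite[Lemma 2.5]{CM}. Write the twist produced by $O_i$ as a product $\tau_1\cdots\tau_q$ in the framed pure braid group, where each $\tau_j$ is a twist about a curve in $D_i$ enclosing one or two strands. Then
$$1-\tau_1\cdots\tau_q=\sum_j\tau_1\cdots\tau_{j-1}(1-\tau_j).$$
Expand in this way for all $i$ simultaneously. Each term is a bracket $[N_{G'},O']$, where $G'$ is $G$ with pure braids inserted and $O'_i$ is the curve of $\tau_j$. It satisfies (i) and (ii).
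\end{proof}

\subsection{Boundary sublinks}
Here is a variant of \cite[Lemma 6.1]{GGP}.

\begin{lem}\label{bdry}
Let $B\subset O$. Suppose that each component of $G$ either meets at most one disc of $B$, or meets the discs of $B$ only along its edges. Then $[N_G,O]\in\Fb_{|B|}$.
\end{lem}

\begin{proof}
Let $V$ be a thin neighborhood of a component $v$ of $G$. The discs of $B$ meet $\partial V$ in oriented curves. In the first case, their union is null-homologous in $V_v$ by (C1), so it bounds an oriented surface there. In the second case, each curve bounds a one-holed torus in $\partial V$. These tori are nested or disjoint, and become disjoint when pushed into $V_v$ to different depths.

Replacing the parts of the discs inside each $V$ by these surfaces, we see that the components of $B$ bound disjoint surfaces in $N_G$ which miss $O\sm B$. So $B$ remains a boundary link after surgery on any sublink of $O\sm B$.
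\end{proof}

\begin{prop}\label{weak}
$\Fa_{13n}\subset\Fb_n$.
\end{prop}

\begin{proof}
Take a generator as in Lemma \ref{gen}, with $k=13n$. Draw an arrow from $i$ to $j\ne i$ if $D_i$ meets a Y--graph having a leaf that meets $D_j$. At most six arrows start at each index. The resulting graph has average valence at most $12$, so by Tur\'an's theorem it has $n$ pairwise non-adjacent vertices. The corresponding sublink satisfies the hypothesis of Lemma \ref{bdry}.
\end{proof}

\subsection{Diagrams and $\Fa_k/\Fa_{k+1}$}
Fix $N$ and a $k$--component trivial link $O$. Reversing the sign of a framing reverses the sign of a bracket in $\Fa_k/\Fa_{k+1}$ \cite[Lemma 2.4]{CM}, so we take all framings to be $+1$. The discs give a splitting
$$H_1(N\sm O)=H_1(N)\oplus\Z e_1\oplus\dots\oplus\Z e_k,$$
where $e_i$ is the meridian of $O_i$.

A \emph{diagram} $\Gamma$ is a finite family of \emph{vertices}, each a cyclically ordered triple of entries from $H_1(N)\sqcup\{e_1,\dots,e_k\}$, in which every $e_i$ occurs once or twice; compare \cite[Section 5]{CM}. We call the $e_i$ \emph{edges}. An edge is \emph{pendant} if it occurs once, \emph{proper} if it occurs at two different vertices, and a \emph{loop} otherwise.

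Choose a Y--link $G$ having one component with trivector $x\wedge y\wedge z$ for each vertex $(x,y,z)$, and put
$$\langle\Gamma\rangle=[N,G,O]\in\Fa_k/\Fa_{k+1}.$$
Lemma \ref{mu}, applied to the sublinks of $G$ in the exterior of $O$, shows that this does not depend on $G$. In particular we can use a \emph{standard} $G$, which meets $D_i$ only in small meridian leaves corresponding to the entries $e_i$. Renumbering the edges does not change $\langle\Gamma\rangle$.

By Lemma \ref{gen} and \eqref{expand}, the classes $\langle\Gamma\rangle$, for all $N$, generate $\Fa_k/\Fa_{k+1}$. Here a leaf of class $-e_i$ is accounted for by reversing a cyclic order. A term in which some $e_i$ does not occur is zero, because its standard Y--link misses $D_i$.

If $e$ is a proper edge with vertices $(x,y,e)$ and $(z,w,e)$, we write $\Gamma(x,y,z,w)$ for the diagram, keeping the other vertices fixed.

\begin{lem}\label{ihx}
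We have $\langle\Gamma(x,y,z,w)\rangle+\langle\Gamma(y,x,z,w)\rangle=0$ and
$$\langle\Gamma(x,y,z,w)\rangle+\langle\Gamma(y,z,x,w)\rangle+\langle\Gamma(z,x,y,w)\rangle=0.$$
\end{lem}

\begin{proof}
Choose a genus four handlebody $V$, away from the other Y--graphs and the other components of $O$, whose handles represent $x,y,z,w$. We may assume that $V$ contains the disc of the component $O_e$ corresponding to $e$, and the Y--graphs $v,v'$ of its two vertices. It suffices to prove the relations for $[V,v\cup v',O_e]$ modulo $\Fa_2(V)$.

Take the two leaves of class $e$ to be small $0$--framed meridians. They are trivial in $V$, so our bracket equals $-[V_{O_e},v\cup v']$. In $V_{O_e}\cong V$ they form a Hopf link with framings $-1$. Changing the framing of one of them adds a term $\pm[V,v\cup v',K]$, where $K$ is its meridian. This term lies in $\Fa_2(V)$ by Lemma \ref{count}, applied to the other leaf. By (C1), our bracket is therefore congruent to $\pm[V,T(x,y,z,w)]$. Here $T(x,y,z,w)$ is a tree clover of degree two with leaves $x,y$ at one vertex and $z,w$ at the other. Any such clover arises in this way, and the sign does not depend on the labels.

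We now use the topological AS and IHX relations of Goussarov and Habiro; see \cite[Section 8.5]{Ha} and \cite{MM}. They state that surgery on each of the suitably embedded unions
$$T(x,y,z,w)\cup T(y,x,z,w),$$
$$T(x,y,z,w)\cup T(y,z,x,w)\cup T(z,x,y,w)$$
gives a manifold related to $V$ by surgeries on connected clovers of degree three. A connected clover of degree three has at least two internal edges, and so does a union of two connected clovers of degree two. Cutting these edges produces four null-homologous leaves, so the brackets of such clovers lie in $\Fa_2(V)$ by Lemma \ref{count}. Hence, for each union $T$ above, $V-V_T$ is congruent both to zero and to the sum of the brackets of the components of $T$.
\end{proof}

Call a set $S$ of vertices \emph{one-legged} if all but exactly one of its $3|S|$ entries are paired with each other by edges. The usual argument for the vanishing of Jacobi diagrams with one leg involves no division, and gives the following.

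\begin{lem}\label{oneleg}
If $\Gamma$ has a loop or a one-legged set, then $\langle\Gamma\rangle=0$.
\end{lem}

\begin{proof}
A vertex with a loop has zero trivector. So the terms with and without its Y--graph cancel, by Lemma \ref{mu}.

Suppose that there are no loops and that $S$ is one-legged. Let $(x,g,e)\in S$ be the vertex containing the unpaired entry $x$. Delete this vertex and replace the other occurrence of $e$ by $x$. Let $S'$ be the rest of $S$. For each vertex $(p,q,h)$ of $S'$, with a chosen entry $h$, form a diagram by replacing that vertex with the pair $(p,q,e)$, $(h,g,e)$.

For a fixed vertex, the classes of the three diagrams sum to zero by the second relation of Lemma \ref{ihx}. Sum over all vertices of $S'$. The two diagrams coming from the two occurrences of an edge $h$ in $S'$ differ, after exchanging the names $e$ and $h$, only in the cyclic order of $(h,g,e)$. They cancel by the first relation. The entries $g$ and $x$ remain. The first gives a diagram with a loop, and the second gives $\Gamma$.
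\end{proof}

\subsection{Matchings}

\begin{thm}\label{first}
For every manifold, $\Fa_{3n-2}\subset\Fb_n$.
\end{thm}

\begin{proof}
By Proposition \ref{weak}, it suffices to show that $\Fa_k\subset\Fb_n+\Fa_{k+1}$ for $k\ge3n-2$. By Lemma \ref{oneleg}, we need only consider a diagram $\Gamma$ with no loop and no one-legged set. Regard it as a graph with $k$ edges, by adding a univalent vertex at the free end of each pendant edge.

A theorem of J~Edmonds \cite{Ed} describes the convex hull of the matchings of a graph. It consists of the non-negative edge weightings with total weight at most $1$ at each vertex, and at most $(|U|-1)/2$ on the edges spanned by each odd set $U$ of vertices. Give every edge the weight $1/3$. If an odd set $U$ spanning $q$ edges violates its condition, then $3|U|-3<2q\le3|U|$, so $2q=3|U|-1$. Such a set contains no univalent vertex and is one-legged, which is excluded.

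Hence there is a matching with at least $\lceil k/3\rceil\ge n$ edges. Let $B\subset O$ be the corresponding sublink. Each component of a standard Y--link $G$ meets at most one disc of $B$. Applying Lemma \ref{bdry} to all sublinks of $G$, we get $[N,G,O]\in\Fb_n$.
\end{proof}

\section{The inclusion $\Fb_n\subset\Fa_{\lceil cn\rceil}$}\label{s4}

\subsection{Plan of the proof}
The case $c=1$ is trivial. For $c=3/2$ we only have to count leaves. For $c=2$ we prove the inclusion twice, once up to a power of $2$ and once up to a power of $|H|$. For $c=3$ we use an induction on the number of special leaves.

\subsection{Boundary links and special leaves}
Let $E(a,s)$ be generated by the brackets of Y--links with $a$ \emph{ordinary} components and $s$ \emph{special} ones. An ordinary component is arbitrary. A special component has a chosen special leaf, and the discs of these leaves are disjoint. Both $E(a+1,s)$ and $E(a-1,s+1)$ are contained in $E(a,s)$, and $E(a,0)=\FY_a$.

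\begin{lem}\label{special}
\begin{enumerate}
\item[(i)] Every element of $\Fb_n$ is a combination of brackets $[N,G,O]$ with $|G|\ge|O|=n$, where each component of $G$ meets at most one disc.
\item[(ii)] $E(0,n)\subset\Fb_n\subset\sum_{s=0}^nE(2n-2s,s)\subset\FY_n$.
\item[(iii)] $2^n\Fb_n\subset\FY_{2n}$.
\end{enumerate}
\end{lem}

\begin{proof}
This is essentially contained in \cite[Section 6]{GGP}. By \cite[Corollary 6.7]{GGP}, the bracket of a boundary link has the form $[N_G,O]$, where each component of $G$ meets the discs in a single point, on a leaf which is a small $0$--framed meridian. Expand by \eqref{expand}. The terms $[N,G',O]$ in which $G'$ misses a disc vanish. This proves (i).

A meridian leaf is trivial unless surgery is done on its component of $O$. So each remaining term equals $\pm[N_O,G']$. If only one Y--graph meets $D_i$, its meridian leaf is special in $N_O$. Otherwise at least two Y--graphs meet $D_i$. This gives the middle inclusion in (ii), and the last one is clear. Conversely, blowing up the special leaves turns a generator of $E(0,n)$ into a bracket $\pm[N,G,O]$ of the above kind, which lies in $\Fb_n$ by Lemma \ref{bdry}.

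Finally, (C3), applied in a neighborhood of a special component and its disc, gives $2E(a,s)\subset E(a+2,s-1)$. So (iii) follows from (ii).
\end{proof}

\subsection{Cyclic homology}

\begin{thm}\label{cyclic}
If $H$ is cyclic, then $\Fb_n\subset\Fa_{\lceil3n/2\rceil}$. If moreover its order $d$ is odd, then $\Fb_n\subset\Fa_{2n}$.
\end{thm}

\begin{proof}
Let $W_m$ be generated by the brackets $[N,G,O]$ with $|O|=n$ and $|G|\ge m$, where each component of $G$ meets at most one disc. The leaves of such a component span a subgroup of some $H_1(N)\oplus\Z e_i$, so $\rho(v)\le2$. By Corollary \ref{rank},
$$W_m\subset\Fa_{n+\lceil m/2\rceil}.$$
Since $\Fb_n\subset W_n$, the first claim follows.

Let $d$ be odd, and take such a bracket with $|G|=m\ge n$. Form $G'$ by replacing each leaf of $G$ with a band sum of $d$ parallel copies. By (C3), applied in a thin neighborhood of each component,
$$d^{3m}[N,G,O]\equiv[N,G',O]\pmod{W_{m+1}}.$$
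All leaves of $G'$ are null-homologous in $N$, so its components have $\rho\le1$. Thus $[N,G',O]\in\Fa_{n+m}\subset\Fa_{2n}$. Since $W_{2n}\subset\Fa_{2n}$, downward induction on $m$ shows that the image of any element of $\Fb_n$ in $\cF/\Fa_{2n}$ is killed by a power of $d$.

This image is also killed by $2^n$, because $2^n\Fb_n\subset\FY_{2n}\subset\Fa_{2n}$ by Lemma \ref{special} and Corollary \ref{rank}. So it is zero.
\end{proof}

\subsection{Trivial homology}
If $H=0$, then $\partial M$ consists of spheres. Capping them off does not affect the filtrations, so we may take $M=S^3$. Connected sum makes $\cF$ a ring, with $\Fa_i\cdot\Fa_j\subset\Fa_{i+j}$. The next proof rests on the fact that a special leaf raises the degree of a clover, a phenomenon studied by J-B~Meilhan \cite{Me}.

\begin{thm}\label{zero}
If $H=0$, then $E(a,s)\subset\Fa_{3\lceil a/2\rceil+3s}$. Hence $\Fb_n\subset\Fa_{3n}$.
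\end{thm}

\begin{proof}
We use induction on $s$. Lemma \ref{count} gives $\FY_{2j}\subset\Fa_{3j}$. By \cite[Theorem 4.13]{GGP},
$$\FY_{2j-1}=\FY_{2j}+y\cdot\FY_{2j-2},$$
where $y$ is the bracket of a Y--graph with three special leaves. Blowing up these leaves shows that $y\in\Fa_3$. This settles the case $s=0$.

Let $s\ge1$. The case $a=0$ follows from $E(0,s)\subset E(1,s-1)$. For $a\ge1$ it now suffices to prove
\begin{equation}\label{split}
E(a,s)\subset E(a+2,s-1)+E(a,0)\cdot E(0,s).
\end{equation}
Present $N$ by a Y--link in $S^3$ and expand as in \eqref{expand}. This only adds ordinary components, so we may assume $N=S^3$. We can separate the ordinary components from the special ones by a sphere, using crossing changes between an ordinary component $w$ and a special component $v$, away from the special discs. After that, the bracket lies in $E(a,0)\cdot E(0,s)$.

Consider one such crossing change. It takes place in a neighborhood $V$ of $v$, its special disc, $w$, and an arc. We claim that it preserves $[V,v\cup w]$ modulo $\FY_3(V)$. If an edge is involved, it is an edge slide, and (C3) applies. If two leaves are involved, cut a small Hopf clasp off both of them. By (C3) and (C1), the difference is, up to sign, the bracket of a connected clover of degree two with a special leaf. It vanishes by (C3). So the crossing change preserves the total bracket modulo $E(a+2,s-1)$, which proves \eqref{split}.

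The last assertion follows from Lemma \ref{special}(ii).
\end{proof}

Theorems \ref{first}, \ref{cyclic} and \ref{zero} prove Theorem \ref{main}.

\section{Sharpness of the comparison}\label{s5}

\subsection{Plan of the proof}
In this section $M$ is closed. We use the Rochlin, Casson--Walker--Lescop and Conway invariants, which are known from \cite{CM} to have finite type, and exponentiate them to reach high degrees. The three invariants treat, in this order, the groups $H$ with $\dim H/2H\ge2$, the remaining non-zero groups with $c\in\{1,2\}$, and the groups with $c=3/2$.

We index the sublinks of a $k$--component link by $\sigma\in\{0,1\}^k$ and put $\sigma_S=\prod_{i\in S}\sigma_i$. An invariant of the surgered manifolds is then a combination of the monomials $\sigma_S$. Its value on the bracket is, up to sign, the coefficient of $\sigma_1\cdots\sigma_k$.

\subsection{The Rochlin function}
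Let $R_N\colon\Spin(N)\to\Z/16$ be the Rochlin function. A framed knot $l$ defines an affine function $\bar l\colon\Spin(N)\to\Z/2$, whose linear part is given by the class of $l$ modulo 2. This function is invariant under framed homotopy, changes by $1$ under a full twist, and is zero for a $0$--framed unknot. By a formula of G~Massuyeau \cite[Lemma 3.5]{Ms}, under the canonical affine bijection of spin structures,
\begin{equation}\label{roch}
R_{N_G}=R_N+8\sum_{v\subset G}\bar l_{v,1}\,\bar l_{v,2}\,\bar l_{v,3},
\end{equation}
where the $l_{v,j}$ are the leaves of $v$. Put $\zeta=e^{2\pi i/16}$, and $R_N(P)=\sum_{s\in P}R_N(s)$ for $P\subset\Spin(N)$.

\begin{lem}\label{nonzero}
Let $\mathcal P$ be a non-empty set of subsets of $\Spin(M)$, each with at most four elements. Then $\sum_{P\in\mathcal P}\zeta^{R_N(P)}\ne0$ for some $N=M_G$.
\end{lem}

\begin{proof}
By \eqref{roch} we can add $8Q$ to $R_M$, for any polynomial $Q$ of degree at most three. This multiplies the term of $P$ by $(-1)^{\sum_{s\in P}Q(s)}$. For different $P$ these are different characters of the group of such $Q$. Indeed, the symmetric difference of two of the sets has at most eight points, and by repeated halving some product of three affine functions equals $1$ at exactly one of them. Different characters are linearly independent.
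\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Let $f(N)=\sum_s\zeta^{R_N(s)}$. By \eqref{roch}, each component of a Y--link multiplies each term by a fixed sign. So $f(\FY_m)\subset2^m\Z[\zeta]$. Choose $N$ with $f(N)\ne0$. Let $G$ consist of $n$ Y--graphs in disjoint balls, each with three special leaves. Then $[N,G]\in\Fa_{3n}$, and $f[N,G]=2^nf(N)$. Take $C$ with $f(N)\notin2^C\Z[\zeta]$.
\end{proof}

When $H=0$ we have $\Fb_n=\Fa_{3n}$, so (b) follows from (a) after enlarging $C$.

\begin{prop}
Theorem \ref{sharp}(b) holds if $\dim H/2H\ge2$.
\end{prop}

\begin{proof}
Let $f(N)=\sum_P\zeta^{R_N(P)}$, summed over all affine planes $P\subset\Spin(N)$. Present a $k$--component admissible link as in Lemma \ref{undo}. Surgery on the sublink $\sigma$ adds a linear function of $\sigma$ to each $\bar l_{v,j}$. So the sum in \eqref{roch} has total degree at most three in $(s,\sigma)$. An affine function of $s$ sums to zero over a plane. Hence $\zeta^{R(P)}$ is a constant times $(-1)^{\ell(\sigma)}$, with $\ell$ linear, and
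$$f(\Fa_k)\subset2^k\Z[\zeta].$$

Choose affine functions $\bar x,\bar y$ with independent linear parts. Let $\mathcal P$ be the set of planes on which $\bar x\bar y$ has sum $1$. It is non-empty; choose $N$ by Lemma \ref{nonzero}. Let $G$ consist of $n$ special Y--graphs whose other two leaves define $\bar x$ and $\bar y$. Then $[N,G]\in\Fb_n$, and
$$f[N,G]=2^n\sum_{P\in\mathcal P}\zeta^{R_N(P)}.$$
This is not divisible by $2^{n+C}$, for some $C$ independent of $n$.
\end{proof}

\subsection{The Casson--Walker--Lescop invariant}
Let $\lambda(N)$ be Lescop's invariant divided by $|\operatorname{Tors}H_1(N)|$, plus $1/12$ if $b_1(N)=1$. We need the following facts from \cite{L1}; see also \cite[Section 10]{CM}. For a null-homologous knot $K$ and an integer $q$,
\begin{equation}\label{les}
\lambda(N_{K,1/q})-\lambda(N)=q\,\lambda(N_{K,0}),
\end{equation}
where the second index is the surgery coefficient. Moreover:
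\begin{itemize}
\item If $b_1=1$, then $\lambda=\frac12\Delta''(1)$, where the Alexander polynomial $\Delta$ is symmetric and $\Delta(1)=1$. For $0$--surgery on a genus one knot in a rational homology sphere, this is the determinant of the Seifert matrix.
\item If $b_1=2$, then $\lambda=-\lk(\gamma,\gamma')$, where $\gamma$ is the intersection of two surfaces generating $H_2$, and $\gamma'$ is its parallel on either surface.
\item If $b_1=3$, then $\lambda$ is an integer.
\end{itemize}
By \eqref{les}, $\lambda[N,L]=\pm\lambda(N_{L,0})$ for an admissible link $L$.

\begin{prop}
Suppose that $\dim H/2H\le1$ and $c\in\{1,2\}$. Then $\Fb_n\not\subset\Fa_{cn+1}$ for all $n\ge1$.
\end{prop}

\begin{proof}
We first show that $\lambda(\Fa_{c+1})\ne\lambda(\Fa_1)$. Let $K$ bound a genus one surface whose bands represent $x,y\in H$. Suppose that $H$ is finite and that $x,y$ are orthogonal for the linking form. By twisting and clasping the bands we can make the Seifert matrix triangular, with diagonal entries any rational lifts $\alpha,\beta$ of the self-linkings of $x,y$. Then $\lambda[M,K]=\pm\alpha\beta$. Recall also that linking forms on groups of odd order are diagonalizable \cite{Wa}. There are three cases.

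If $H$ is cyclic of odd order, then $\lambda(\Fa_3)\subset\Z$. Take $x$ a generator, $y=0$ and $\beta=1$. Then $\alpha\beta\notin\Z$.

If $H$ is finite and not cyclic, with exponent $e$, then $\lambda(\Fa_2)\subset\frac1e\Z$. For some odd prime, the primary part of $H$ is not cyclic. Let $x,y$ generate two orthogonal summands of it, with $x$ of maximal order. Then $\alpha\beta\notin\frac1e\Z$.

Otherwise $H=\Z\oplus T$ with $T\ne0$ of odd order, and $\lambda(\Fa_2)\subset\Z$. Let $x$ generate $\Z$, and let $y\in T$ have non-zero self-linking. In $M_{K,0}$ the curve $\gamma$ represents $\pm y$, so $\lambda[M,K]\notin\Z$.

The values of $\lambda$ on $\Fa_1$ have bounded denominators, so $\lambda(\Fa_1)=\delta\Z$ for some rational $\delta\ne0$. Choose a prime $p$ with $\lambda(\Fa_{c+1})\subset p\delta\Z$. Put $\xi=e^{2\pi i/p}$ and $f=e^{2\pi i\lambda/(p\delta)}$. On the sublinks of an admissible link, $f$ is a root of unity times
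$$\prod_{1\le|S|\le c}\bigl(1+(\xi^{n_S}-1)\sigma_S\bigr),\qquad n_S\in\Z.$$
So the values of $f$ on $\Fa_{cn+1}$ are divisible by $(1-\xi)^{n+1}$ in the ring of algebraic integers.

Choose a knot $K$ with $\lambda[N,K]\notin p\delta\Z$, and let $B$ be the boundary link formed by $n$ parallel copies of $K$. Surgery on $j$ of the copies is $\pm1/j$--surgery on $K$. By \eqref{les}, $f[N,B]$ is a unit times $(1-\xi)^n$.
\end{proof}

\subsection{The Conway polynomial}
Let $H$ be cyclic of even or infinite order. Choose a knot $J$ generating $H_1(N)$, with exterior $X$. Then $H_1(X)\cong H^2(N,J)\cong\Z$. Write the normalized Alexander polynomial of $X$ as
$$\Delta=1+a_2z^2+a_4z^4+\cdots,\qquad z^2=t-2+t^{-1},$$
and put
$$g=a_4+\binom{a_2}{2}\pmod 2.$$
The next lemma says that $g$ has lower degree than $a_4$. A similar drop of degree modulo 2 is known for knots \cite{Co}.

\begin{lem}\label{conway}
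\begin{enumerate}
\item[(i)] On the sublinks of an admissible link in $X$, the functions $a_2$ and $g$ have degrees at most $2$ and $3$ in $\sigma$.
\item[(ii)] For each $m$ there is a boundary link in $X$ with $2m$ components, on whose sublinks $a_2$ is constant and $g=g(X)+\sum_{j=1}^m\sigma_{2j-1}\sigma_{2j}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A(t)$ be the equivariant linking matrix of the framed link in the infinite cyclic cover of $X$. It is Hermitian, its entries lie in $\Delta^{-1}\Z[t^{\pm1}]$, and $A(1)$ is the diagonal matrix $\epsilon$ of framings. By the standard surgery formula, surgery on a sublink multiplies $\Delta$ by the corresponding principal minor of $\epsilon A$. This minor equals
$$\sum_S\sigma_S\det(\epsilon A-1)_S .$$
We have $A-\epsilon=(t-1)\nu+O((t-1)^2)$, with $\nu$ an integral skew-symmetric matrix. Each determinant in the sum is an integral power series in $z^2$, divisible by $(t-1)^{|S|}$.

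So $a_2$ has degree at most two, with quadratic coefficients $\pm\nu_{ij}^2$. Also, $a_4$ has degree at most four, and its coefficient of $\sigma_1\sigma_2\sigma_3\sigma_4$ is
$$\pm(\nu_{12}\nu_{34}-\nu_{13}\nu_{24}+\nu_{14}\nu_{23})^2.$$
Modulo 2 this agrees with the same coefficient of $\binom{a_2}2$, and likewise for any four indices. This proves (i).

For (ii), take disjoint genus one surfaces $\Sigma_1,\dots,\Sigma_{2m}$ with $+1$--framed boundaries. Let one band of $\Sigma_j$ generate $H_1(X)$, and let the core $u_j$ of the other be a small $0$--framed unknot. Arrange that the pairs $u_{2j-1}\cup u_{2j}$ are Hopf links in disjoint balls. In the preimage of $\Sigma_j$, a lift of $\partial\Sigma_j$ is homologous to $\pm(1-t)$ times a lift of $u_j$. So, for suitable lifts and orientations, $A$ is a sum of $m$ blocks $\left(\begin{smallmatrix}1&z^2\\z^2&1\end{smallmatrix}\right)$. Thus $\Delta$ is multiplied by $\prod_j(1-\sigma_{2j-1}\sigma_{2j}z^4)$.
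\end{proof}

\begin{prop}
If $c=3/2$, then $\Fb_2\not\subset\Fa_4$. If moreover $H$ maps onto $\Z/4$, then $\Fb_{2m}\not\subset\Fa_{3m+1}$ for all $m\ge1$.
\end{prop}

\begin{proof}
We must remove the dependence on $J$. Let $\omega=-1$, or $\omega=i$ if $H$ maps onto $\Z/4$. Sending a generator of $H$ to $\omega$ defines a local system $\Z[\omega]$, unique up to conjugation. The order of $H_1(X;\Z[\omega])$ is the absolute norm of the odd integer $\Delta(\omega)$. The relative homology of $(N,X)$ is the 2--group $\Z[\omega]/(1-\omega)$, concentrated in degree two. Hence $H_1(X;\Z[\omega])\cong H_1(N;\Z[\omega])$, and $|\Delta(\omega)|$ depends only on $N$. Now
$$\Delta(-1)\equiv1-4a_2+16a_4\pmod{32},\qquad
\Delta(i)\equiv1-2a_2+4a_4\pmod8.$$
The first congruence fixes the sign of $\Delta(-1)$. So $\Delta(-1)$ and $a_2\bmod4$ are invariants of $N$, and so is
$$F=\Delta(-1)+16\binom{a_2}2=1-4a_2+16g\in\Z/32.$$

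Any admissible link in $N$ is admissible in $X$ for a suitable $J$: add meridians to $J$ until it has zero intersection with a Seifert surface of each component. By Lemma \ref{conway}, $F$ vanishes on $\Fa_4$ and takes the value $16$ on $\Fb_2$.

If $H$ maps onto $\Z/4$, the second congruence fixes the sign of $\Delta(i)$, and then $a_4\bmod2$. So $g$ is an invariant of $N$. On the sublinks of an admissible link, $(-1)^g$ is, up to sign, a product of factors $1-2\sigma_S$ with $|S|\le3$. Its values on $\Fa_{3m+1}$ are therefore divisible by $2^{m+1}$. Its value on the bracket of the link in Lemma \ref{conway}(ii) is $\pm2^m$.
\end{proof}

Since the filtrations are decreasing, this also gives (b) for odd $n$. The proof of Theorem \ref{sharp} is complete. Its last sentence follows by taking as invariants the projections of $\cF$ to its quotients by the terms of the filtrations.

\subsection{Triple cup products}
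It remains to prove the second half of Theorem \ref{range}. Choose a prime $p$ with $\dim H/pH\ge3$, and put $\xi=e^{2\pi i/p}$. Let $u_N$ be the triple cup product form on $H^1(N;\Z/p)$, and set
$$f(N)=\sum_{x,y,z}\xi^{u_N(x,y,z)}.$$
Admissible surgery preserves the isomorphism class of $u_N$ \cite[Theorem 1.6]{CM}, so $f$ vanishes on $\Fa_1=\Fb_1$. By \cite[Section 3.2]{Ms},
$$u_{M_G}(x,y,z)=u_M(x,y,z)+\langle x\wedge y\wedge z,\mu(G)\rangle.$$
Thus $f(M_G)$ is a function of the class of $\mu(G)$ in the finite group $\Lambda^3(H/pH)$, and every class occurs. Fix a non-zero decomposable element $\eta$ of $\Lambda^3H^1(M;\Z/p)$. The Fourier coefficient of this function at $\eta$ is the sum of $\xi^{u_M(x,y,z)}$ over the triples with $x\wedge y\wedge z=\eta$.

This coefficient is not zero. For odd $p$, the form $u_M$ is alternating, so all terms are equal. For $p=2$, the triples are the 168 ordered bases of a three-dimensional space. The form $u_M$ is symmetric and satisfies the Postnikov identity $u_M(x,x,y)=u_M(x,y,y)$. So $u_M(x,y,z)$ depends only on the affine plane $\{x,y,z,x+y+z\}$. There are seven such planes, each containing 24 of the bases, and the sum is 24 times an odd number.

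Choose a Y--graph $v$ with $\langle\eta,\mu(v)\rangle=1$. Taking the alternating sum over $m$ disjoint Y--graphs with trivector $\mu(v)$ multiplies this Fourier coefficient by $(1-\xi)^m\ne0$. Hence $f$ does not vanish on $\FY_m$ for any $m$. This proves Theorem \ref{range}.\qed

\begin{thebibliography}{CGO}

\bibitem[AL]{AL} E Auclair, C Lescop, \emph{Clover calculus for homology 3--spheres via basic algebraic topology}, Algebr. Geom. Topol. 5 (2005) 71--106

\bibitem[CGO]{CGO} T Cochran, A Gerges, K Orr, \emph{Dehn surgery equivalence relations on 3--manifolds}, Math. Proc. Cambridge Philos. Soc. 131 (2001) 97--127

\bibitem[CM]{CM} T Cochran, P Melvin, \emph{Finite type invariants of 3--manifolds}, Invent. Math. 140 (2000) 45--100

\bibitem[Co]{Co} J Conant, \emph{Chirality and the Conway polynomial}, Topology Proc. 30 (2006) 153--162

\bibitem[Ed]{Ed} J Edmonds, \emph{Maximum matching and a polyhedron with $0,1$--vertices}, J. Res. Nat. Bur. Standards 69B (1965) 125--130

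\bibitem[Ga]{Ga} S Garoufalidis, \emph{On finite type 3--manifold invariants I}, J. Knot Theory Ramifications 5 (1996) 441--461

\bibitem[GGP]{GGP} S Garoufalidis, M Goussarov, M Polyak, \emph{Calculus of clovers and finite type invariants of 3--manifolds}, Geom. Topol. 5 (2001) 75--108

\bibitem[GL]{GL} S Garoufalidis, J Levine, \emph{Finite type 3--manifold invariants, the mapping class group and blinks}, J. Differential Geom. 47 (1997) 257--320

\bibitem[Gu]{Gu} M Goussarov, \emph{Finite type invariants and $n$--equivalence of 3--manifolds}, C. R. Acad. Sci. Paris S\'er. I Math. 329 (1999) 517--522

\bibitem[Hb]{Hb} N Habegger, \emph{Milnor, Johnson, and tree level perturbative invariants}, preprint (2000)

\bibitem[Ha]{Ha} K Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. 4 (2000) 1--83

\bibitem[L1]{L1} C Lescop, \emph{Global surgery formula for the Casson--Walker invariant}, Ann. of Math. Studies 140, Princeton University Press (1996)

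\bibitem[L2]{L2} C Lescop, \emph{Surgery formulae for finite type invariants of rational homology 3--spheres}, Algebr. Geom. Topol. 9 (2009) 979--1047

\bibitem[Ms]{Ms} G Massuyeau, \emph{Cohomology rings, Rochlin function, linking pairing and the Goussarov--Habiro theory of three--manifolds}, Algebr. Geom. Topol. 3 (2003) 1139--1166

\bibitem[MM]{MM} G Massuyeau, J-B Meilhan, \emph{Equivalence relations for homology cylinders and the core of the Casson invariant}, Trans. Amer. Math. Soc. 365 (2013) 5431--5502

\bibitem[Me]{Me} J-B Meilhan, \emph{On surgery along Brunnian links in 3--manifolds}, Algebr. Geom. Topol. 6 (2006) 2417--2453

\bibitem[Oh]{Oh} T Ohtsuki, \emph{Finite type invariants of integral homology 3--spheres}, J. Knot Theory Ramifications 5 (1996) 101--115

\bibitem[Wa]{Wa} C\,T\,C Wall, \emph{Quadratic forms on finite groups, and related topics}, Topology 2 (1963) 281--298

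\end{thebibliography}

\end{document}
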